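\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill$\Box$\bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hs}[1]{\|#1\|_{\rm HS}}

\title{\bf An Arithmetic Gap for Norms\\ of Minimal Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The K\"onig--Tomczak-Jaegermann bound for the projection constant of
a real $n$-dimensional space, $n\ge4$, is lowered by
$c\,d^2\log(2/d)/(\sqrt n\log n)$, where $d$ is the distance from
$\sqrt{n+2}$ to the odd integers and $c>0$ is an explicit constant.
For $n=4^j$ this correction has the right order up to the factor
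$\log n$. In every dimension, the bound is either attained or missed
by at least an inverse polynomial in $n$.
\end{abstract}

\section{Introduction and the main results}

This paper is concerned with the largest projection constant $\la(n)$
of a real $n$-dimensional normed space. The Kadec--Snobar theorem [KS]
gives $\la(n)\le\sqrt n$. K\"onig and Tomczak-Jaegermann [KT] stated
the sharper inequality
\begin{equation}\label{kt}
\la(n)\le G(n):=\frac{2+(n-1)\sqrt{n+2}}{n+1},
\end{equation}
with equality exactly when $\R^n$ contains $n(n+1)/2$ equiangular
lines. Chalmers and Lewicki [CL.1] found an error in their argument.
The case $n=2$ was then proved in [CL.2] and [B], and the general
inequality by Der\c{e}gowska and Lewandowska [DL.1], who used ideas of
Bukh and Cox [BC]. The extremal spaces were described by Kobos [Ko].

Equality in (\ref{kt}) holds for $n=2,3,7,23$. For $n\ge4$ the required
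lines can exist only if $n+2$ is the square of an odd integer [LS], so
it is natural to ask for the size of $G(n)-\la(n)$ in the other
dimensions. The only quantitative answer we know of is due to
Sivashankar, Tang and Wakhare [STW, Theorem 4.6]: if $n\ge4$ is even
and $n+2$ is not a square, then
$$
G(n)-\la(n)\ge \frac{n}{2\,(2n)^{4n+8}} .
$$
We obtain a gap of size $n^{-1/2-o(1)}$ for almost all $n$, and a
polynomial gap whenever (\ref{kt}) is not an equality.

\bigskip

All spaces are real. For a finite-dimensional space $E$, the
{\em projection constant} $\la(E)$ is the supremum, over all Banach
spaces $X\supset E$, of the least norm of a projection from $X$ onto
$E$; and $\la(n)=\sup\{\la(E)\mid \dim E=n\}$. We write $|\cdot|$ for
the Euclidean norm, $\|\cdot\|$ for the operator norm and $\hs{\cdot}$
for the Hilbert--Schmidt norm. Logarithms are natural. Unit vectors
$z_i$ are {\em equiangular} if $|\ip{z_i}{z_j}|$ takes a single value,
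smaller than $1$, for $i\ne j$. Throughout, $n\ge4$ and
$$
N:=\frac{n(n+1)}2,\qquad \theta:=\sqrt{n+2},\qquad
d:=\min\{|\theta-m| \mid m \mbox{ an odd integer}\}.
$$
Thus $0\le d\le1$ and $G(n)=\theta-2/(\theta+1)$.

\begin{thm}\label{main}
Let $n\ge4$.

{\bf (a)} If $n+2$ is not the square of an odd integer, then
\begin{equation}\label{gap}
\la(n)\le G(n)-\frac{d^2\log(2/d)}{5000\,\sqrt{n+2}\,\log n}.
\end{equation}

{\bf (b)} If $n+2$ is the square of an odd integer, then either there
are $N$ equiangular vectors in $\R^n$ and $\la(n)=G(n)$, or
$$
\la(n)\le G(n)-\frac1{30\,n^{15/2}}.
$$

{\bf (c)} If $n$ is a power of $4$, then
$$
\frac1{20000\,\sqrt n\,\log n}\le G(n)-\la(n)\le\frac1{\sqrt n}.
$$
\end{thm}

\noindent{\bf Remarks\ }
{\bf (i)} The sequence $\sqrt{n+2}$ is equidistributed modulo $2$.
Hence, for $0<\varepsilon<1$, the gap in (\ref{gap}) is at least
$c(\varepsilon)/(\sqrt n\log n)$ for a set of dimensions of density
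$1-\varepsilon$. Moreover, if $d>0$ and $m$ is an odd integer nearest
to $\theta$, then $|\theta^2-m^2|\ge1$, so that
\begin{equation}\label{dlow}
d\ge 1/(2\theta+1).
\end{equation}
As $x^2\log(2/x)$ increases on $(0,1]$, the gap is at least
$10^{-4}\theta^{-1}(2\theta+1)^{-2}$, which is of order $n^{-3/2}$,
in every dimension covered by (a).

{\bf (ii)} The second alternative in (b) occurs for $n=47,79,167$ and
for infinitely many other $n$, by the nonexistence theorems for tight
spherical $5$-designs in [BMV], [NV] and [X].

{\bf (iii)} The upper estimate in (c) is a standard computation with
mutually unbiased bases. It shows that the power of $n$ in (\ref{gap})
is optimal. We have not been able to decide whether the factor
$\log n$ is needed; see the remark at the end of the paper.

{\bf (iv)} By [STW], the $(n+1)$-st largest adjacency eigenvalue of a
graph on $v>n$ vertices is at most $v\la(n)/(2n)-1$. Theorem~\ref{main}
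therefore also improves the explicit eigenvalue bound of that paper.

{\bf (v)} No similar improvement should be expected for complex spaces.
The complex bound of [KT] is attained whenever $\mathbb{C}^n$ contains
$n^2$ equiangular lines [DL.1], and a proof that it always does has been
announced by Radchenko and Wheeler (see the account in [V]).

\bigskip

A theorem of Neumann (see [LS]) says that if more than $2n$ vectors in
$\R^n$ are equiangular, then the reciprocal of their common cosine is an
odd integer. Part (a) rests on a stable version of this fact for the
cosine $1/\theta$, which may be useful elsewhere.

\begin{thm}\label{neumann}
Let $n\ge4$ and $d>0$, and let $k\le N$ be an integer with
\begin{equation}\label{krange}
k>\min\Bigl\{\frac{9N}{10},\ \frac{4n\log n}{\log(2/d)}\Bigr\}.
\end{equation}
Then all unit vectors $z_1,\ldots,z_k\in\R^n$ satisfy
$$
\sum_{i\ne j}\bigl(\theta|\ip{z_i}{z_j}|-1\bigr)^2\ge\frac{kd^2}{100}.
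$$
\end{thm}

The average error per pair is thus at least $d^2/(100(k-1))$, and the
theorem is strongest when $k$ is small. A space which nearly attains
(\ref{kt}) gives rise to about $n^2/2$ nearly equiangular vectors.
We shall keep only $O(n\log n)$ of them, and this step is responsible
for the exponent $1/2$.

\section{Projection constants and measures on the sphere}

In this section we bound $G(n)-\la(n)$ from below by an energy of
probability measures on $S^{n-1}$. The argument is the known proof of
(\ref{kt}) with its error terms retained. The quartic majorant of $|t|$
comes from [KT], and the treatment of vectors of unequal lengths from
[DL.1]; compare also [DL.2] and the slack identity in [STW].

We use the following formula of Chalmers and Lewicki
([CL.1, Theorem 2.2]; see also [FS, Theorem 1] and [DL.1]):
\begin{equation}\label{cl}
\la(n)=\sup\sum_{i,j}t_it_j\,|\ip{u_i}{u_j}|,
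\end{equation}
where the supremum is over all finite families of vectors $u_i\in\R^n$
and numbers $t_i\ge0$ with $\sum_i u_i\otimes u_i=I$ and
$\sum_it_i^2=1$.

For $z,w\in S^{n-1}$ define three functions of the pair $(z,w)$:
$$
\tau:=\theta|\ip zw|,\qquad
h:=\frac{\tau^2-1}{\theta^2-1},\qquad
s:=\frac{(\tau-1)^2(\theta-\tau)(\theta+\tau+2)}{(\theta+1)^2}.
$$
Then $0\le\tau\le\theta$ and $s\ge0$. Since
$(\theta-\tau)(\theta+\tau+2)=(\theta+1)^2-(\tau+1)^2$, we have
\begin{equation}\label{ident}
2\tau=\tau^2+1-(\theta-1)^2h^2-s.
\end{equation}

Let $V$ be the $N$-dimensional space of symmetric $n\times n$ matrices
with the Hilbert--Schmidt scalar product, and let $e=I/\sqrt n\in V$.
For $z\in S^{n-1}$ set
\begin{equation}\label{phi}
\varphi(z):=\frac{\theta}{\sqrt{n+1}}\Bigl(z\otimes z-\frac In\Bigr)
+\frac e{\sqrt N}\in V.
\end{equation}
The two summands are orthogonal, and
$$
\ip{\varphi(z)}{\varphi(w)}
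=\frac{\tau^2-(n+2)/n}{n+1}+\frac2{n(n+1)}=h(z,w).
$$
In particular $\varphi(z)$ is a unit vector.

Let $\mu$ be a finitely supported probability measure on $S^{n-1}$.
Denote by $c_1\ge\ldots\ge c_N\ge0$ the eigenvalues of the operator
$C=\int\varphi\otimes\varphi\,d\mu$ on $V$. Then $\sum_a c_a=1$ and
$\sum_a c_a^2=\iint h^2\,d\mu\,d\mu$, so
\begin{equation}\label{var}
\iint h^2\,d\mu\,d\mu=\frac1N+\sum_{a=1}^N\Bigl(c_a-\frac1N\Bigr)^2.
\end{equation}
We define the {\em defect} of $\mu$ by
$$
\Delta(\mu):=\iint s\,d\mu\,d\mu
+(\theta-1)^2\sum_{a=1}^N\Bigl(c_a-\frac1N\Bigr)^2\ge0.
$$

\begin{prop}\label{reduce}
Let $0\le\Delta_0\le1/2$. If $\Delta(\mu)\ge\Delta_0$ for every
finitely supported probability measure $\mu$ on $S^{n-1}$, then
$$
\la(n)\le G(n)-\frac{n\Delta_0}{2\theta}.
$$
\end{prop}

\proof
Take $u_i$ and $t_i$ as in (\ref{cl}), and assume that the double sum
$\Sigma$ appearing there is not zero. Discard the indices with $u_i=0$,
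after which $\sum t_i^2\le1$. Put $Z=\sum_it_i|u_i|$, so that
$0<Z^2\le\sum_i|u_i|^2=n$. Let $\mu$ be the sum of the point masses
$t_i|u_i|/Z$ at the points $u_i/|u_i|$. Then
$\theta\Sigma=Z^2\iint\tau\,d\mu\,d\mu$. By the arithmetic--geometric
mean inequality,
$$
Z^2\iint\tau^2\,d\mu\,d\mu
=\theta^2\sum_{i,j}\frac{t_it_j}{|u_i||u_j|}\ip{u_i}{u_j}^2
\le\theta^2\sum_i\frac{t_i^2}{|u_i|^2}\sum_j\ip{u_i}{u_j}^2
\le\theta^2.
$$
Let $\kappa=1-(\theta-1)^2/N$. As $(\theta-1)^2\le n+1$, we have
$\kappa\ge1-2/n\ge\Delta_0$. Integrating (\ref{ident}) and using
(\ref{var}) gives
$$
2\theta\Sigma\le\theta^2+Z^2\bigl(\kappa-\Delta(\mu)\bigr)
\le\theta^2+n(\kappa-\Delta_0).
$$
Finally,
$\theta^2+n\kappa=2\theta^2-2-2(\theta-1)/(\theta+1)=2\theta\,G(n)$.
\qed

The choice $\Delta_0=0$ gives back (\ref{kt}).

\section{Selection of vectors in a nearly extremal case}

We now pass from a measure of small defect to a finite set of nearly
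equiangular vectors. Since $s$ vanishes on parallel pairs, its integral
gives no control of $(\tau-1)^2$ on pairs which are almost parallel. We
therefore sample from a determinantal distribution (see, for instance,
[HKPV]), which suppresses such pairs at the required rate.

\begin{prop}\label{select}
Let $\mu$ be as above, let $2\le k\le N$, and assume that $c_k>0$.
Then there are $z_1,\ldots,z_k\in S^{n-1}$ such that
$$
\sum_{i\ne j}\bigl(\tau(z_i,z_j)-1\bigr)^2
\le\frac{2\theta}{\theta-1}\cdot\frac{\Delta(\mu)}{c_k^2}.
$$
\end{prop}

\proof
Let $v_1,\ldots,v_k$ be orthonormal eigenvectors of $C$ for
$c_1,\ldots,c_k$. Define $A:V\to\R^k$ by
$Av=(c_a^{-1/2}\ip v{v_a})_{a\le k}$, so that $\|A\|=c_k^{-1/2}$.
The coordinates $\psi_1,\ldots,\psi_k$ of the map $z\mapsto A\varphi(z)$
are orthonormal in $L_2(\mu)$. Choose $(z_1,\ldots,z_k)$ at random with
the symmetric density
$$
\frac1{k!}\Bigl(\det\bigl(\psi_a(z_i)\bigr)_{a,i\le k}\Bigr)^2
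$$
with respect to $\mu^{\otimes k}$. Expand the determinant along the two
columns belonging to $z_1,z_2$ and integrate out the other variables.
The complementary minors are mutually orthogonal and have squared norm
$(k-2)!$. Hence the pair $(z_1,z_2)$ has density
$$
\frac1{k(k-1)}\sum_{a<b}
\bigl(\psi_a(z_1)\psi_b(z_2)-\psi_b(z_1)\psi_a(z_2)\bigr)^2
=\frac{|A\varphi(z_1)\wedge A\varphi(z_2)|^2}{k(k-1)},
$$
which has total mass $1$. The map $A$ multiplies areas by at most
$\|A\|^2$, and $|\varphi(z_1)\wedge\varphi(z_2)|^2=1-h(z_1,z_2)^2$.
It follows that
$$
\mathbb{E}\sum_{i\ne j}\bigl(\tau(z_i,z_j)-1\bigr)^2
\le c_k^{-2}\iint(\tau-1)^2(1-h^2)\,d\mu\,d\mu.
$$
Now $1-h^2\le2(1-h)=2(\theta-\tau)(\theta+\tau)/(\theta^2-1)$ and
$(\theta+\tau)/(\theta+\tau+2)\le\theta/(\theta+1)$. Therefore
$$
(\tau-1)^2(1-h^2)\le\frac{2\theta}{\theta-1}\,s.
$$
Since $\iint s\,d\mu\,d\mu\le\Delta(\mu)$, some outcome satisfies the
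stated inequality.
\qed

\section{Sign matrices and integrality}

Fix an odd integer $m$ with $|m-\theta|=d$. Given unit vectors
$z_1,\ldots,z_k\in\R^n$, let $X=(\theta\ip{z_i}{z_j})_{i,j}$. Let $M$ be
the symmetric matrix with $M_{ii}=m$ whose entry $M_{ij}$, $i\ne j$, is
$1$ if $\ip{z_i}{z_j}\ge0$ and $-1$ otherwise. Then
\begin{equation}\label{decomp}
M=X+(m-\theta)I+F,\qquad
\hs F^2=\sum_{i\ne j}\bigl(\tau(z_i,z_j)-1\bigr)^2,
\end{equation}
where $F$ is symmetric with zero diagonal.

If $F$ is small and $d>0$, most eigenvalues of $M$ lie near $m-\theta$.
On the other hand, the non-zero eigenvalues of an integer matrix cannot
have a small product. This is a familiar device, used for example in
L\"uck's approximation theorem [Lu].

\medskip
\noindent{\bf Proof of Theorem~\ref{neumann}\ \ }
Put $\delta=(m-\theta)/2$ and $L=\log(2/d)$, so that $|\delta|=e^{-L}$.
By (\ref{dlow}), $\log2\le L\le\log(4\theta+2)$. We shall use the
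inequality
\begin{equation}\label{cube}
(4\theta+2)\Bigl(1+\frac{(n+1)\theta}4\Bigr)2^{1/n}\le n^3
\qquad(n\ge4).
\end{equation}
Its left side is less than $58$ for $n=4$, and the ratio of the left
side to the right side decreases with $n$. In particular $L\le3\log n$,
and so (\ref{krange}) implies $k>n$.

Assume that $\hs F^2<kd^2/100$, that is, $\hs{F/2}^2<k\delta^2/100$.
Let $\xi_1\ge\ldots\ge\xi_k$ be the eigenvalues of $M/2$ and
$b_1\ge\ldots\ge b_k$ those of $X/2$. Then $b_i\ge0$, $b_i=0$ for $i>n$,
and $\sum b_i=k\theta/2$. By (\ref{decomp}) and the Hoffman--Wielandt
inequality [HW] we can write
$$
\xi_i=b_i+\delta(1+x_i),\qquad\mbox{where}\qquad
\sum_ix_i^2\le\frac k{100},\quad \sum_i|x_i|\le\frac k{10}.
$$

Let $r\ge1$ be the rank of $M$. The product of the non-zero eigenvalues
of $M$ is the sum of its principal $r\times r$ minors. All entries of
$M$ are odd, so subtracting one row from the others shows that each such
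minor is divisible by $2^{r-1}$. Thus, writing $\ell(\xi)=\log|\xi|$ for
$\xi\ne0$ and $\ell(0)=0$, we get
\begin{equation}\label{det}
\sum_{i=1}^k\ell(\xi_i)\ge-\log2.
\end{equation}

For $i\le n$ we have
$$
\ell(\xi_i)\le\log(1+b_i+|x_i|)\le\log(1+b_i)+|x_i|.
$$
For $i>n$ we have
$$
\ell(\xi_i)\le-L+|x_i|+Lx_i^2.
$$
Indeed, if $\xi_i\ne0$ then $\ell(\xi_i)=-L+\log|1+x_i|$; and if
$\xi_i=0$ then $x_i=-1$ and the right side equals $1$. Summing these
estimates and using the concavity of the logarithm, we deduce from
(\ref{det}) that
$$
-\log2\le n\log\Bigl(1+\frac{k\theta}{2n}\Bigr)-(k-n)L
+\frac k{10}+\frac{kL}{100}.
$$
This says that $f(k/n)\le0$, where
$$
f(y):=y\,(0.99L-0.1)-L-\log\Bigl(1+\frac{y\theta}2\Bigr)-\frac{\log2}n.
$$
We show that each of the two alternatives in (\ref{krange}) forces
$f(k/n)>0$.

Suppose first that $k/n>4(\log n)/L$. Since $L\ge\log2$, we have
$0.99L-0.1\ge3L/4$, so the first term of $f(k/n)$ exceeds $3\log n$.
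Since $k/n\le(n+1)/2$, the three subtracted terms add up to at most
$3\log n$, by (\ref{cube}). Hence $f(k/n)>0$.

Suppose next that $k>9N/10$, that is, $k/n>0.45(n+1)$. The function $f$
is convex and $f(0)<0$, so it suffices to find $y_0\in(0,k/n]$ with
$f(y_0)>0$. For fixed $y\ge2$, the value $f(y)$ increases with $L$.
There are three cases.
\begin{itemize}
\item If $n=4$, then $k=10$, $d=3-\sqrt6$ and $L>1.29$. This gives
$f(2.5)>0.07$.
\item If $5\le n\le10$, then $\theta\le\sqrt{12}$, $d\le\sqrt{12}-3$ and
$L>1.46$. This gives $f(2.7)>0.29$.
\item If $n\ge11$, take $y_0=0.45(n+1)$ and replace $L$ by $\log2$. The
resulting lower bound for $f(y_0)$ exceeds $0.03$ at $n=11$. It
increases with $n$, because its linear term has slope greater than
$1/4$, while $\log(1+y_0\theta/2)$ has derivative at most
$3/(2(n+1))\le1/8$.
\end{itemize}
In all cases we have reached a contradiction.
\qed

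When $d=0$ there is no such obstruction. In that case a sufficiently
accurate system of $N$ vectors can be rounded to an exact one.

\begin{lemma}\label{round}
Let $\theta\ge3$ be an odd integer. If there are
$z_1,\ldots,z_N\in S^{n-1}$ with
$\sum_{i\ne j}(\tau(z_i,z_j)-1)^2\le1/(9n^4)$, then $\R^n$ contains $N$
equiangular vectors.
\end{lemma}

\proof
Here $n\ge7$ is odd, and $M=X+F$ with $\omega:=\hs F\le1/(3n^2)$.
The number $T:=\theta N/n=\theta(n+1)/2$ is an integer.

For $i\ne j$ we have $\tau(z_i,z_j)\le2$, whence
$|h(z_i,z_j)|\le3|F_{ij}|/(n+1)$. So the Gram matrix $H$ of the vectors
$\varphi(z_i)$ satisfies $\|H-I\|\le3\omega/(n+1)$. As $\dim V=N$, the
operator $R=\sum_i\varphi(z_i)\otimes\varphi(z_i)$ on $V$ has the same
eigenvalues as $H$. Let $\Phi=\sum_iz_i\otimes z_i$. By (\ref{phi}),
$$
Re-e=\frac1{\sqrt N}\sum_i\varphi(z_i)-e
=\frac{\theta\Phi-TI}{\sqrt{N(n+1)}},
$$
and therefore $\hs{\theta\Phi-TI}\le3\omega\sqrt{n/2}<1$.

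The eigenvalues of $X$ are those of $\theta\Phi$ together with $N-n$
zeros. Thus $\|X\|\le T+1$ and $\hs{X^2-TX}\le3(T+1)\omega\sqrt{n/2}$.
Consequently
\begin{align*}
\hs{M^2-TM}&\le\hs{X^2-TX}+2(T+1)\omega+\omega^2+T\omega\\
&\le3(T+1)\bigl(\sqrt{n/2}+1\bigr)\omega
\le\frac{(T+1)(\sqrt{n/2}+1)}{n^2}.
\end{align*}
The last expression decreases with $n$ and is less than $0.8$ for $n=7$.
Since $M^2-TM$ has integer entries, it vanishes. Hence $M$ is positive
semi-definite, of rank $({\rm tr}\,M)/T=n$, and $M/\theta$ is the Gram
matrix of $N$ equiangular vectors in $\R^n$.
\qed

\section{The improved estimate for the projection constant}

We can now combine the results of the preceding sections.

\medskip
\noindent{\bf Proof of Theorem~\ref{main}\ \ }{\bf (a)}
Let $L=\log(2/d)$ and
$$
\Delta_0=\frac{d^2L}{2500\,n\log n}.
$$
Note that $d^2L\le\log2\le\frac12\log n$, so $\Delta_0\le1/(5000n)$.
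By Proposition~\ref{reduce} it is enough to show that
$\Delta(\mu)\ge\Delta_0$ for all $\mu$. Assume that
$\Delta(\mu)<\Delta_0$.

Each eigenvalue $c_a<0.9/N$ contributes more than
$(\theta-1)^2/(100N^2)$ to $\Delta(\mu)$. The number of such eigenvalues
is therefore at most
$$
\frac{100N^2\Delta_0}{(\theta-1)^2}
=50\,n\Delta_0\,\frac{\theta+1}{\theta-1}\,N<\frac N{10},
$$
because $(\theta+1)/(\theta-1)<2.4$. So there is an integer $k_1$ with
$0.9N<k_1\le N$ and $c_{k_1}\ge0.9/N$. As $N\ge10$, we have
$k_1(k_1-1)\ge0.72N^2$; also $2\theta/(\theta-1)<3.4$.
Proposition~\ref{select} now provides $k_1$ unit vectors for which the
average of $(\tau-1)^2$ over pairs of distinct indices is at most
$$
\frac{3.4}{0.81\cdot0.72}\,\Delta_0<6\Delta_0.
$$

Let $k=\min\{k_1,\lfloor4n(\log n)/L\rfloor+1\}$. Averaging over all
$k$-element subsets, we find $k$ of these vectors for which the average
is still less than $6\Delta_0$. But $k\le N$ and $k$ satisfies
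(\ref{krange}). By Theorem~\ref{neumann} the same average is at least
$$
\frac{d^2}{100(k-1)}\ge\frac{d^2L}{400\,n\log n}=6.25\,\Delta_0,
$$
a contradiction.

\medskip
{\bf (b)} If $\R^n$ contains $N$ equiangular vectors, then
$\la(n)=G(n)$ by [KLL] and [DL.1]. Assume that it does not. We claim that
$\Delta(\mu)\ge\Delta_0:=1/(12n^8)$ for all $\mu$. We have $n\ge7$, so
$N\le4n^2/7$ and $2\theta/(\theta-1)\le3$. If $\Delta(\mu)<\Delta_0$,
then $(c_N-1/N)^2<\Delta_0<1/(100N^2)$, and hence $c_N\ge0.9/N$.
Proposition~\ref{select} with $k=N$ gives unit vectors with
$$
\sum_{i\ne j}\bigl(\tau(z_i,z_j)-1\bigr)^2
\le\frac3{0.81}\cdot\frac{16n^4}{49}\cdot\frac1{12n^8}<\frac1{9n^4},
$$
and Lemma~\ref{round} contradicts our assumption. This proves the claim.
By Proposition~\ref{reduce} and the inequality $\theta\le\sqrt{9n/7}$,
$$
G(n)-\la(n)\ge\frac1{24\,\theta\,n^7}\ge\frac1{30\,n^{15/2}}.
$$

\medskip
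{\bf (c)} Let $n=4^j$. Then $2^j<\theta\le2^j+1/2$, so $d\ge1/2$ and
$d^2\log(2/d)\ge\frac14\log4$. Together with $\theta\le\sqrt{3n/2}$,
part (a) gives the left inequality.

For the right one, recall that in these dimensions there are $b=n/2+1$
orthonormal bases of $\R^n$ such that vectors from different bases have
scalar product $\pm1/\sqrt n$ [CCKS]. Let the $u_i$ be these $nb$
vectors divided by $\sqrt b$, and let $t_i=1/\sqrt{nb}$. Then (\ref{cl})
yields
$$
\la(n)\ge\frac{1+(b-1)\sqrt n}{b}=\frac{2+n\sqrt n}{n+2}.
$$
Since $\theta\le(n+1)/\sqrt n$, we have
$G(n)\le2/(n+1)+(n-1)/\sqrt n$. Subtracting,
$$
G(n)-\la(n)\le\frac1{\sqrt n}-\frac4{\sqrt n\,(n+2)}
+\frac2{(n+1)(n+2)}<\frac1{\sqrt n},
$$
which completes the proof.
\qed

\noindent{\bf Remark\ \ }
In view of (c), one would like to have $G(n)-\la(n)\ge c/\sqrt n$
whenever $d\ge1/2$. Since $G(n)=\sqrt n-1/\sqrt n+O(1/n)$, this would
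mean that the coefficient of the second term is not optimal in these
dimensions. Theorem~\ref{main} falls short of this by the factor
$\log n$. The loss occurs in (\ref{det}): the $n$ large eigenvalues of
$M$ contribute an amount of order $n\log n$, and about as many small
eigenvalues are needed to outweigh them. We have not tried to optimize
the numerical constants. In small dimensions the estimates remain far
from the conjectured values, such as $\la(6)=16/7$ and $\la(8)=8/3$
[DL.2].

\end{document}
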